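\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Kraft Sum $2/3$ Suffices for the Existence of Binary Fix-Free Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is fix-free if none of its words begins or ends with another of its
words. The $3/4$ conjecture asserts that every list of lengths with Kraft
sum at most $3/4$ is realized by a binary fix-free code. For unrestricted
lists, the best constant known so far was $5/8$. We raise it to $2/3$ and
derive new upper bounds on the redundancy of fix-free codes.
\end{abstract}

\section{Introduction}

Consider a source with positive probabilities $p_1\geq\dots\geq p_m$ and
entropy $H(p)$. A binary code $C$ with codeword lengths $l_1,\dots,l_m$ has
average length $L(C)=\sum_i p_il_i$ and redundancy $L(C)-H(p)$. Write $R_f$
for the least redundancy of a fix-free code for this source.

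The bound $R_f<2$ is due to Ahlswede, Balkenhol and Khachatrian \cite{ABK}.
Yekhanin \cite{Y04} lowered it to $4-\log_25$, and Kheradmand, Khosravifard
and Gulliver \cite{KKG} later showed that $R_f\leq1$. Bounds that depend on
the source appear in \cite{YY,KK,KKG}. These results rest on conditions
under which prescribed lengths can be realized by a fix-free code.

For a vector $\mathbf v_n=(k_1,\dots,k_n)$ of nonnegative integers, let
$C(\mathbf v_n)$ stand for a binary code with exactly $k_i$ words of each
length $i$, and let
$$
S(\mathbf v_n)=\sum_{i=1}^n k_i2^{-i}
$$
be its Kraft sum. The $3/4$ conjecture \cite{ABK} says that a fix-free code
$C(\mathbf v_n)$ exists whenever $S(\mathbf v_n)\leq\frac34$; no larger
constant is possible. The statement was proved with $\frac12$ in place of
$\frac34$ in \cite{ABK}, and with $\frac58$ in \cite{Y04}. To our knowledge
the constant $\frac58$ has not been improved since. The conjecture itself
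has been verified for various classes of vectors
\cite{HK,YY,Y01,KZ,DS,Sch}. Most recently it was proved for at most three
distinct lengths, by Congero and Zeger \cite{CZ} for binary codes and by
Gao and Shan \cite{GS} for every alphabet.

We show that $S(\mathbf v_n)\leq\frac23$ is sufficient, with no restriction
on the lengths (Theorem 1). The full conjecture remains open. As a
consequence we obtain $R_f<0.672+\log_2(1+p_1)$, together with a bound on
every individual codeword length (Theorem 2).

Two ingredients of the proof come from earlier work. Building the code one
length at a time, and counting the available words by their first and last
symbols, is the method of \cite{Y04}. Our $1$-separated codes of Kraft sum
$\frac12$ are essentially the $\pi$-systems, which go back to \cite{Y01}
and are developed in \cite{DS,Sch}. The new ingredients are a recursion
through $d$-separated codes for all $d$, and a way of modifying the
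codewords already chosen before longer ones are added.

\section{A Sufficient Condition for the Existence\\ of Fix-Free Codes}

All words are binary and all codes are finite. Every word counts as a
prefix and as a suffix of itself. We write $|w|$ for the length of $w$, and
put $S(C)=\sum_{w\in C}2^{-|w|}$.

Let $d\geq0$ and $|w|\geq d$. Denote by $x_d(w)$ the word $w$ without its
first $d$ symbols, and by $y_d(w)$ the word $w$ without its last $d$
symbols. A code is {\it $d$-separated} if its words have length at least
$d$ and, for any distinct codewords $w,w'$,
\begin{itemize}
\item $x_d(w)$ is not a prefix of $x_d(w')$, and
\item $y_d(w)$ is not a suffix of $y_d(w')$.
\end{itemize}
The $0$-separated codes are exactly the fix-free codes. Every
$(d+1)$-separated code is $d$-separated.

Fix $d\geq0$ and $t\geq d+1$. Let $C$ be a $d$-separated code whose lengths
lie between $d+1$ and $t$. A word of length $t-d$ is {\it prefix free} over
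$C$ if it has no prefix $x_d(w)$ with $w\in C$. It is {\it suffix free}
over $C$ if it has no suffix $y_d(w)$ with $w\in C$. Among the words of
length $t-d$, the fraction that are not prefix free equals
$$
\mu(C)=2^dS(C),
$$
and so does the fraction that are not suffix free.

Split the words of length $t-d$ into {\it left pairs} $\{0v,1v\}$, and also
into {\it right pairs} $\{v0,v1\}$. Call a left pair {\it empty} if both
its members are prefix free, and {\it full} if neither is. Define empty and
full right pairs in the same way, using suffix free words. Put
\begin{align*}
Z(C)={}&\text{fraction of left pairs that are empty}\\
&+\text{fraction of right pairs that are empty},
\end{align*}
and define $W(C)$ likewise with full pairs. On each side, the fraction of
full pairs minus the fraction of empty pairs is $2\mu(C)-1$. Hence
\begin{equation}\label{WZ}
W(C)=Z(C)+4\mu(C)-2.
\end{equation}
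The pair $\{0v,1v\}$ is empty if and only if $v$ has no prefix
$x_{d+1}(w)$ with $w\in C$. The pair $\{v0,v1\}$ is empty if and only if
$v$ has no suffix $y_{d+1}(w)$ with $w\in C$. In particular, $Z(C)$ and
$W(C)$ do not depend on $t$.

A word $w$ of length $t$ is {\it admissible} for $C$ if $x_d(w)$ is prefix
free and $y_d(w)$ is suffix free. An admissible word is {\it useful} if
$x_d(w)$ lies in an empty left pair or $y_d(w)$ lies in an empty right
pair.

\medskip
{\bf Lemma 1:} Let $C$ be as above.
\begin{enumerate}
\item Adding an admissible word gives a $d$-separated code, increases $\mu$
by $2^{d-t}$, and does not increase $Z$. If the word is useful, $Z$
decreases by at least $2\cdot2^{d-t}$.
\item If $C$ is $(d+1)$-separated, then $\mu(C)\leq\frac12$,
$Z(C)=2-4\mu(C)$ and $W(C)=0$.
\end{enumerate}

{\bf Proof:} Part 1 follows from the definitions, since there are
$2^{t-d-1}$ pairs on each side. In part 2, the words $x_{d+1}(w)$, $w\in C$,
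form a prefix code with Kraft sum $2\mu(C)$. So the fraction of empty left
pairs is $1-2\mu(C)\geq0$. The same holds for right pairs, and (\ref{WZ})
gives $W(C)=0$. \hfill$\square$

\medskip
For a matrix $F=(F_{ab})_{a,b\in\{0,1\}}$, let $\overline F$ be the mean of
its four entries.

\medskip
{\bf Lemma 2:} Let $F$ and $G$ be $2\times2$ matrices with entries in
$[0,1]$. After possibly exchanging the columns of $F$, and possibly
exchanging the rows of $G$, both of the following hold:
\begin{enumerate}
\item $\frac14\sum_{a,b}F_{ab}G_{ab}\geq\overline F\,\overline G$;
\item the two row sums of $F-G$ differ by at most $2$, and so do its two
column sums.
\end{enumerate}

{\bf Proof:} Write
$$
F_{ab}=\overline F+(-1)^af_1+(-1)^bf_2+(-1)^{a+b}f_3,
$$
and expand $G$ in the same way with coefficients $g_1,g_2,g_3$. The two
requirements become
\begin{gather*}
f_1g_1+f_2g_2+f_3g_3\geq0,\\
|f_1-g_1|\leq\tfrac12,\qquad |f_2-g_2|\leq\tfrac12.
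\end{gather*}
Exchanging the columns of $F$ changes the signs of $f_2$ and $f_3$ only.
Exchanging the rows of $G$ changes the signs of $g_1$ and $g_3$ only.

Since $F_{00}-F_{11}=2(f_1+f_2)$ and $F_{01}-F_{10}=2(f_1-f_2)$, we have
$|f_1|+|f_2|\leq\frac12$. Likewise $|g_1|+|g_2|\leq\frac12$. Therefore at
least one of the sums $|f_1|+|g_1|$ and $|f_2|+|g_2|$ is at most $\frac12$.

Suppose that $|f_1|+|g_1|\leq\frac12$. Then $|f_1-g_1|\leq\frac12$ whatever
the signs. Order the columns of $F$ so that $f_2g_2\geq0$. This gives
$|f_2-g_2|\leq\max(|f_2|,|g_2|)\leq\frac12$. Then order the rows of $G$ so
that $f_1g_1+f_3g_3\geq0$, which does not affect $g_2$. All requirements
now hold.

If $|f_2|+|g_2|\leq\frac12$, first order the rows of $G$ so that
$f_1g_1\geq0$, and then order the columns of $F$ so that
$f_2g_2+f_3g_3\geq0$. The verification is the same. \hfill$\square$

\medskip
The next lemma is the main step. It shows that a $d$-separated code can be
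rearranged so as to leave room for many words of the next length.

\medskip
{\bf Lemma 3:} Let $t\geq d+1$, and let $B$ be a $d$-separated code,
possibly empty, whose lengths lie between $d+1$ and $t-1$. There is a
length-preserving bijection $\tau$ of the words of lengths $d+1,\dots,t$
with the following properties.
\begin{enumerate}
\item[(i)] $\tau(B)$ is $d$-separated and $Z(\tau(B))=Z(B)$.
\item[(ii)] $\tau$ maps every $(d+1)$-separated code with lengths at most
$t$ to a $(d+1)$-separated code.
\end{enumerate}
Moreover, for every $d$-separated code $E$ that consists of $\tau(B)$ and
any number of words of length $t$:
\begin{enumerate}
\item[(iii)] if $E$ has no useful word of length $t$, then
$\mu(E)\geq\frac12$;
\item[(iv)] if $E$ has no admissible word of length $t$, then
$$
\mu(E)\geq\tfrac34-\tfrac14\min\bigl(Z(B),W(B)\bigr).
$$
\end{enumerate}

{\bf Proof:} We distinguish three cases, according to how $x_d(w)$ and
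$y_d(w)$ overlap in a word $w$ of length $t$.

\smallskip
{\bf Case 1:} $t\leq2d$. Let $\tau$ be the identity, so that (i) and (ii)
are trivial. Here $x_d(w)$ and $y_d(w)$ occupy disjoint positions of $w$
and can be prescribed independently. If $\mu(E)<1$, there are a prefix free
word and a suffix free word over $E$, and hence an admissible word. This
proves (iv). If $\mu(E)<\frac12$, some left pair is empty, and we may take
$x_d(w)$ in that pair. This proves (iii).

\smallskip
{\bf Case 2:} $t=2d+1$. A word of length $t$ has the form $w=\alpha c\beta$,
where $|\alpha|=|\beta|=d$ and $c$ is a symbol. Then $x_d(w)=c\beta$ and
$y_d(w)=\alpha c$.

The map $\tau$ will be either the identity or the inversion of the
$(d+1)$st symbol of every word. For $|w|\leq t$, this inversion changes
neither $x_{d+1}(w)$ nor $y_{d+1}(w)$. For $|w|<t$, it inverts the first
symbol of $x_d(w)$ and does not change $y_d(w)$. So (i) and (ii) hold for
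both choices of $\tau$.

Let $f_c$ be the fraction of words $\beta$ for which $c\beta$ is not prefix
free over $\tau(B)$. Let $g_c$ be the fraction of words $\alpha$ for which
$\alpha c$ is not suffix free over $\tau(B)$. Then
$f_0+f_1=g_0+g_1=2\mu(B)$. The inversion exchanges $f_0$ with $f_1$ and
fixes $g_0$ and $g_1$. Choose $\tau$ so that $(f_0-f_1)(g_0-g_1)\geq0$.

If $\mu(E)<\frac12$, there are an empty left pair $\{0\beta,1\beta\}$ and a
suffix free word $\alpha c$. The word $\alpha c\beta$ is then useful, which
proves (iii).

If $E$ has no admissible word, it contains exactly
$2^d\min(1-f_c,1-g_c)$ words of length $t$ with central symbol $c$. Each of
them contributes $2^{-d-1}$ to $\mu(E)$. By the choice of $\tau$,
\begin{align*}
\mu(E)&\geq\mu(B)+\tfrac12\sum_c(1-f_c)(1-g_c)\\
&\geq\mu(B)+(1-\mu(B))^2\geq\tfrac34.
\end{align*}
This proves (iv).

\smallskip
{\bf Case 3:} $t\geq2d+2$. Put $h=t-2d-2$. We first define $\tau$ in terms
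of arbitrary sets $M_1,M_2\subseteq\{0,1\}^h$ and check (i) and (ii). We
then choose the two sets and check (iii) and (iv).

Words shorter than $t-d$ are fixed by $\tau$. A word with
$t-d\leq|w|\leq t$ can be written in two ways,
$$
w=\alpha\,a\,u\,b\,\beta'=\alpha'\,a'\,u'\,b'\,\beta,
$$
where $|\alpha|=|\beta|=d$, $|u|=|u'|=h$, and $a,b,a',b'$ are symbols. Note
that $|\alpha'|=|\beta'|=|w|-(t-d)$. The map $\tau$ inverts $b$ if
$u\in M_1$, and inverts $a'$ if $u'\in M_2$. The symbol $a'$ is among the
first $d+1$ symbols of $w$, so it lies to the left of $u$ and of $b$. The
symbol $b$ is among the last $d+1$ symbols, so it lies to the right of
$u'$. Thus $u$ and $u'$ are unchanged, and $\tau$ is an involution.

The word $x_{d+1}(w)$ does not contain the position of $a'$. So
$x_{d+1}(\tau(w))$ is obtained from $x_{d+1}(w)$ by the following rule:
invert the $(h+1)$st symbol, if there is one, when the $h$ symbols before
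it form a word of $M_1$. This rule is a length-preserving involution, and
it preserves the prefix relation. The words $y_{d+1}(w)$ are transformed by
the mirror rule with $M_2$, which preserves the suffix relation. This
proves (ii). It also shows that $\tau$ preserves the number of empty pairs
on each side.

If $|w|<t$, then $a'$ is among the first $d$ symbols and $b$ is among the
last $d$ symbols. Hence $x_d(w)$ is transformed by the same rule with the
$(h+2)$nd symbol in place of the $(h+1)$st, and $y_d(w)$ by the mirror
rule. So $\tau(B)$ is $d$-separated, and (i) follows. By (\ref{WZ}), we
also have $W(\tau(B))=W(B)$.

For $u\in\{0,1\}^h$ and a $d$-separated code $C$ with lengths between $d+1$
and $t$, define two $2\times2$ matrices $F^u(C)$ and $G^u(C)$ as follows:
\begin{itemize}
\item $F^u_{ab}(C)$ is the fraction of $\beta\in\{0,1\}^d$ for which
$aub\beta$ is not prefix free over $C$;
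\item $G^u_{ab}(C)$ is the fraction of $\alpha\in\{0,1\}^d$ for which
$\alpha aub$ is not suffix free over $C$.
\end{itemize}
The average of $\overline{F^u(C)}$ over $u$ is $\mu(C)$, and so is the
average of $\overline{G^u(C)}$. For given $a,u,b$, an admissible word
$\alpha aub\beta$ exists if and only if $F^u_{ab}(C)<1$ and
$G^u_{ab}(C)<1$. Adding such a word increases these two entries by $2^{-d}$
and changes no other entry.

Passing from $B$ to $\tau(B)$ exchanges the columns of $F^u$ for
$u\in M_1$, exchanges the rows of $G^u$ for $u\in M_2$, and does nothing
else to these matrices. We can therefore choose $M_1$ and $M_2$ so that,
for every $u$, the matrices
$$
F=F^u(\tau(B)),\qquad G=G^u(\tau(B))
$$
satisfy both conclusions of Lemma 2. Put $F'=F^u(E)$ and $G'=G^u(E)$. Since
$E$ arises from $\tau(B)$ by adding admissible words,
\begin{equation}\label{diff}
F'-G'=F-G.
\end{equation}

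\smallskip
{\it Proof of (iii).} It is enough to show, for each $u$, that the eight
entries of $F'$ and $G'$ sum to at least $4$. This is clear if both column
sums of $F'$ and both row sums of $G'$ are at least $1$. The two remaining
possibilities are mirror images, so assume that a column sum of $F'$ is
less than $1$.

Let $\varphi_b$ and $\psi_b$ be the sums of column $b$ in $F'$ and in $G'$.
If $\varphi_b<1$, then some left pair $\{0ub\beta,1ub\beta\}$ is empty.
Since there is no useful word, no word $\alpha aub$ with this $b$ is suffix
free. Thus
\begin{equation}\label{imp}
\varphi_b<1\quad\Longrightarrow\quad\psi_b=2.
\end{equation}
Let $\varphi_b<1$, and let $c=1-b$. If $\varphi_c<1$ as well, then
$\psi_b+\psi_c=4$ and we are done. Otherwise $\varphi_c\geq1$. By
(\ref{diff}) and part 2 of Lemma 2,
$$
(\varphi_c-\psi_c)-(\varphi_b-\psi_b)\leq2.
$$
Together with (\ref{imp}), this gives $\varphi_b+\psi_c\geq\varphi_c$.
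Hence
$$
\psi_b+\varphi_c+(\varphi_b+\psi_c)\geq2+2\varphi_c\geq4.
$$

\smallskip
{\it Proof of (iv).} If there is no admissible word, then
$\max(F'_{ab},G'_{ab})=1$ for all $u,a,b$. By (\ref{diff}),
\begin{align*}
F'_{ab}-F_{ab}=G'_{ab}-G_{ab}&=\min(1-F_{ab},1-G_{ab})\\
&\geq(1-F_{ab})(1-G_{ab}).
\end{align*}
Put $\xi=\overline F-\frac12$ and $\eta=\overline G-\frac12$. Averaging over
$a,b$ and applying part 1 of Lemma 2, we get
\begin{align}
\tfrac12\bigl(\overline{F'}+\overline{G'}\bigr)
&\geq\tfrac12\bigl(\overline F+\overline G\bigr)
+(1-\overline F)(1-\overline G)\notag\\
&=\tfrac34+\xi\eta.\label{cap}
\end{align}

With $u$ still fixed, consider the left pairs $\{0ub\beta,1ub\beta\}$ over
$\tau(B)$. Let $z_1$ and $w_1$ be the fractions of them that are empty and
full. Define $z_2$ and $w_2$ in the same way for the right pairs
$\{\alpha au0,\alpha au1\}$. Then
$$
\xi=\tfrac12(w_1-z_1),\qquad\eta=\tfrac12(w_2-z_2).
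$$
If $\xi\eta<0$, the negative factor is at least $-\frac12(z_1+z_2)$ and the
positive factor is at most $\frac12(w_1+w_2)$. Also
$|\xi|,|\eta|\leq\frac12$. So in all cases
$$
\xi\eta\geq-\tfrac14(z_1+z_2)\quad\text{and}\quad
\xi\eta\geq-\tfrac14(w_1+w_2).
$$
The averages of $z_1+z_2$ and $w_1+w_2$ over $u$ are $Z(B)$ and $W(B)$. The
average of the left side of (\ref{cap}) is $\mu(E)$. This proves (iv), and
with it the lemma. \hfill$\square$

\medskip
{\bf Theorem 1:} If $S(\mathbf v_n)\leq\frac23$, then a binary fix-free
code $C(\mathbf v_n)$ exists. More precisely, if $l$ is the least index
with $k_l>0$, it suffices that
$$
S(\mathbf v_n)\leq\frac23+\frac1{3\cdot4^{l}}.
$$

{\bf Proof:} List the prescribed lengths in nondecreasing order. Call a
nonempty code {\it initial} if its lengths form an initial segment of this
list, and {\it finished} if they form the whole list. For $0\leq d\leq l$
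put
$$
\gamma_d=\frac23+\frac{4^{d-l}}3.
$$
Then $\gamma_l=1$, and for $d<l$
\begin{equation}\label{rec}
\gamma_d=\frac34-\frac{1-\gamma_{d+1}}4.
\end{equation}
We prove the following claim for $d=l,l-1,\dots,0$.

\smallskip
{\it Claim. There is an initial $d$-separated code $C$ that is finished or
satisfies $2^dS(C)\geq\gamma_d$.}
\smallskip

The case $d=0$ gives the theorem, because an unfinished initial code has
Kraft sum less than $S(\mathbf v_n)\leq\gamma_0$. For $d=l$, a single word
of length $l$ is a suitable code.

Now let $d<l$, and let $C_0$ be the $(d+1)$-separated code given by the
claim for $d+1$. If $C_0$ is finished, there is nothing to prove. So assume
that $2\mu(C_0)\geq\gamma_{d+1}$. Here and below, $\mu$, $Z$ and $W$ refer
to the parameter $d$; they are defined because all lengths are at least
$l\geq d+1$. Put $z=1-\gamma_{d+1}\geq0$, and call a $d$-separated code $C$
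{\it good} if
\begin{equation}\label{good}
Z(C)\leq z+\max\bigl(0,1-2\mu(C)\bigr).
\end{equation}
We need two observations.

First, every $(d+1)$-separated code with $2\mu\geq\gamma_{d+1}$ is good.
Indeed, Lemma 1 gives $Z=2(1-2\mu)\leq z+(1-2\mu)$.

Second, every good code satisfies $\min(Z,W)\leq z$. For $\mu\geq\frac12$,
(\ref{good}) says that $Z\leq z$. For $\mu<\frac12$, (\ref{WZ}) and
(\ref{good}) give $W\leq z+2\mu-1\leq z$.

Let $t_0$ be the largest length in $C_0$. We carry out steps
$t=t_0,\dots,n$. The input of step $t_0$ is $C_0$, and each later step
takes the output of the previous one. Unless the construction stops during
step $t$, its output is a good code with exactly $k_i$ words of each length
$i\leq t$ and no longer words.

Let $C$ be the input of step $t$, and let $B$ consist of the words of $C$
that are shorter than $t$. Take the map $\tau$ given by Lemma 3 for $B$ and
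$t$, and put $E=\tau(C)$. Then $E$ is initial, and it consists of $\tau(B)$
and some words of length $t$. We check that $E$ is good and that
\begin{equation}\label{minB}
\min\bigl(Z(B),W(B)\bigr)\leq z.
\end{equation}
If $t=t_0$, then $E$ is $(d+1)$-separated by (ii) and has the same Kraft
sum as $C_0$. So $E$ is good by the first observation. The code $B$ is also
$(d+1)$-separated, so $W(B)=0$. If $t>t_0$, then $B=C$ is good. So $E$ is
good by (i), and (\ref{minB}) holds by the second observation.

As long as $E$ has fewer than $k_t$ words of length $t$, apply the first of
the following rules that is possible.
\begin{enumerate}
\item Add a useful word of length $t$. By Lemma 1, the left side of
(\ref{good}) falls by at least $2\cdot2^{d-t}$, while the right side falls
by at most this amount. So $E$ remains good.
\item Add an admissible word of length $t$. Since there was no useful word,
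(iii) shows that $\mu(E)\geq\frac12$ already before the addition. So the
right side of (\ref{good}) stays equal to $z$, and the left side does not
increase. Again $E$ remains good.
\item Stop the construction. Since there is no admissible word, (iv),
(\ref{minB}) and (\ref{rec}) give
$\mu(E)\geq\frac34-\frac z4=\gamma_d$.
\end{enumerate}
If rule 3 is ever applied, the current code $E$ proves the claim for $d$.
Otherwise the output of step $n$ is a finished $d$-separated code. The
claim and the theorem follow. \hfill$\square$

\section{Upper Bounds for the Redundancy}

We now combine Theorem 1 with a standard rounding argument. Let
$$
\sigma=1-\log_2e+\log_2\log_2e=0.0860\ldots
$$
be the constant in Gallager's bound for Huffman codes \cite{Gal}.

\medskip
{\bf Theorem 2:} Every source with probabilities $p_1\geq\dots\geq p_m>0$
has a binary fix-free code $C$ whose lengths satisfy
$$
l_i<-\log_2p_i+\log_23\qquad(i=1,\dots,m)
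$$
and
$$
L(C)<H(p)+\log_2\tfrac32+\sigma+\log_2(1+p_1).
$$

{\bf Proof:} Given lengths $l_i$, put $r_i=p_i2^{l_i}$ and
$K=\sum_i2^{-l_i}=\sum_ip_i/r_i$. Start from
$l_i=\lceil\log_2(3/(2p_i))\rceil$, so that $\frac32\leq r_i<3$ and
$K\leq\frac23$.

Repeatedly choose an index $j$ with the largest $r_j$ and decrease $l_j$ by
one. Stop just before this would make $K$ exceed $\frac23$. The lengths
stay positive because $K<1$, so the process ends. Throughout, $r_i<3$ for
all $i$, and $\max_ir_i\leq2\min_ir_i$. By Theorem 1, the final lengths are
realized by a fix-free code $C$. The inequalities $r_i<3$ give the first
assertion.

Let $j$ be the index at which the process stopped. Then
$K+2^{-l_j}>\frac23$. Since $r_j$ is the largest of the $r_i$, we have
$K\geq1/r_j$, and so $2^{-l_j}=p_j/r_j\leq p_1K$. Therefore
\begin{equation}\label{Klow}
K>\frac{2}{3(1+p_1)}.
\end{equation}
Put $\rho=r_j/2$, so that $\rho/r_i\in[\frac12,1]$ for all $i$. By
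convexity, $-\log_2s\leq2-2s$ on this interval. Hence
\begin{align*}
L(C)-H(p)&=\sum_ip_i\log_2r_i\leq\log_2\rho+2-2\rho K\\
&=\bigl(\log_2(\rho K)+2-2\rho K\bigr)-\log_2K.
\end{align*}
The maximum of $\log_2y+2-2y$ over $y>0$ is $\sigma$. The second assertion
now follows from (\ref{Klow}). \hfill$\square$

\medskip
In the bound on individual lengths, $\log_23\approx1.585$ replaces the
constant $4-\log_25\approx1.678$ given by the construction in \cite{Y04}.
The bound on the average length gives $R_f<0.672+\log_2(1+p_1)$, which is
below the universal bound of \cite{KKG} whenever $p_1\leq\frac14$. With
$\frac58$ in place of $\frac23$, the same argument would give $0.765$
instead of $0.672$.

\begin{thebibliography}{99}

\bibitem{ABK} R. Ahlswede, B. Balkenhol, and L. Khachatrian, ``Some
properties of fix-free codes,'' in {\it Proc. 1st INTAS Int. Seminar on
Coding Theory and Combinatorics}, Armenia, 1996.

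\bibitem{Y04} S. Yekhanin, ``Improved upper bound for the redundancy of
fix-free codes,'' {\it IEEE Trans. Inf. Theory}, vol. 50, 2004;
arXiv:cs/0408017.

\bibitem{KKG} S. Kheradmand, M. Khosravifard, and T. A. Gulliver, ``The
redundancy of an optimal binary fix-free code is not greater than 1 bit,''
{\it IEEE Trans. Inf. Theory}, vol. 61, 2015.

\bibitem{YY} C. Ye and R. W. Yeung, ``Some basic properties of fix-free
codes,'' {\it IEEE Trans. Inf. Theory}, vol. 47, 2001.

\bibitem{KK} M. Khosravifard and S. Kheradmand, ``Some upper bounds on the
redundancy of optimal binary fix-free codes,'' {\it IEEE Trans. Inf.
Theory}, vol. 58, pp. 4049--4057, 2012.

\bibitem{HK} K. Harada and K. Kobayashi, ``A note on the fix-free code
property,'' {\it IEICE Trans. Fundamentals}, vol. E82-A, 1999.

\bibitem{Y01} S. Yekhanin, ``Sufficient conditions of existence of fix-free
codes,'' in {\it Proc. IEEE Int. Symp. Inf. Theory}, 2001.

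\bibitem{KZ} Z. Kukorelly and K. Zeger, ``Sufficient conditions for
existence of binary fix-free codes,'' {\it IEEE Trans. Inf. Theory},
vol. 51, 2005.

\bibitem{DS} C. Deppe and H. Schnettler, ``On the $3/4$-conjecture for
fix-free codes,'' in {\it EuroComb 2005}, DMTCS Proc., vol. AE,
pp. 111--116, 2005.

\bibitem{Sch} H. Schnettler, ``On the $3/4$-conjecture for fix-free codes:
A survey,'' arXiv:0709.2598, 2007.

\bibitem{CZ} S. Congero and K. Zeger, ``The $3/4$ conjecture for fix-free
codes with at most three distinct codeword lengths,'' {\it IEEE Trans. Inf.
Theory}, vol. 69, 2023.

\bibitem{GS} W. Gao and Z. Shan, ``The $3/4$ conjecture for $q$-ary
fix-free codes with at most three distinct codeword lengths,''
arXiv:2609.18237, 2026.

\bibitem{Gal} R. G. Gallager, ``Variations on a theme by Huffman,''
{\it IEEE Trans. Inf. Theory}, vol. 24, pp. 668--674, 1978.

\end{thebibliography}

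\end{document}
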